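# Fractional Dirichlet problems: solution spaces and gradient estimates under optimal boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the solution space of the Dirichlet problem for even, strongly elliptic pseudodifferential operators of order $2a$, with data in $H^s_q$ or $C^s_*$. Grubb's structure theorem and gradient estimates require a $C^{1+\tau}$ boundary and $C^\tau$ coefficients with $\tau>2a+s$. We prove the structure theorem for $\tau>\max\{0,a+s-1/q\}$, and the estimate for $\nabla u$ for $\tau>\max\{0,2a+s-1-1/q\}$. The coefficients may have any Hölder exponent above $|s|$. The boundary thresholds are sharp whenever they are positive. When the conclusion lies in a space of continuous functions, we find a Besov condition on the boundary that is necessary and sufficient.

## 1. Introduction

### Setting

Let $n\ge2$, $0<a<1$ and $1<q\le\infty$. Let $\Omega\subset\mathbb R^n$ be bounded and open with $C^1$ boundary, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$. We study
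$$Pu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega.\tag{1.1}$$

Put $A^t=H^t_q$ if $q<\infty$, and $A^t=C^t_*$ (Hölder–Zygmund) if $q=\infty$. The space $A^t(\Omega)$ consists of restrictions to $\Omega$, and $\dot A^t(\overline\Omega)$ of elements supported in $\overline\Omega$. Write $B^t_q=B^t_{q,q}$. Regularity of $\partial\Omega$, and of functions on it, refers to local graph coordinates $x_n=\zeta(x')$.

Let $\mathcal E$ be the Fréchet space of classical symbols $p(\xi)\sim\sum p_j(\xi)$ of order $2a$ that are *even*, meaning $p_j(-\xi)=(-1)^jp_j(\xi)$. We consider
$$P=p(x,D)+G,\qquad p\in C^\sigma_*(\mathbb R^n;\mathcal E),\qquad \operatorname{Re}p_0(x,\xi)\ge c|\xi|^{2a},$$
where $\sigma,c>0$ and $G$ has a smooth kernel. This includes $(-\Delta)^a$ and the operators of [AG, G26].

A *solution* of (1.1) is required to lie in some $\dot H^t_{q_0}(\overline\Omega)$ with $1<q_0<\infty$, $t\ge a$ and $t>2a-\sigma$, so that $Pu$ is defined. For $\sigma>a$ this is the usual requirement $u\in\dot H^a_{q_0}(\overline\Omega)$.

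### Previous results

For smooth $\Omega$ and $P$, Grubb [G14, G15] identified the solution spaces as transmission spaces. Abels and Grubb [AG] extended this to $C^{1+\tau}$ domains and $C^\tau$ symbols, for $f\in H^s_q(\Omega)$ with $0\le s<\tau-2a$.

Assuming also $\tau\ge1$, Grubb [G26] splits the solution space into $\dot H_q^{2a+s}(\overline\Omega)$ and $d^a$ times a lifting of boundary values. For $a>\frac12$ she proves $d^{1-a}\nabla u\in H_q^{2a+s-1}(\Omega)$, together with weighted estimates for $\nabla(u/d^a)$. In Hölder spaces her estimates lose an $\varepsilon$ unless $\Omega$ and $P$ are smooth. They extend the result of Fall and Jarohs [FJ] that $d^{1-a}\nabla u\in C^{2a-1-\varepsilon}$ for $(-\Delta)^a$, bounded $f$ and $C^{1,1}$ domains.

Three other lines of work are close.

- For translation-invariant operators with positive homogeneous kernels, Abatangelo and Ros-Oton [AR] prove $u/d^a\in C^{a+s}$, with regularized $d$. They assume $f\in C^s$, $\partial\Omega\in C^{1+a+s}$, $s>0$ and $s,\,s+a,\,s+2a\notin\mathbb N$.
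- For divergence-form operators, Byun, Kim and Kumar [BKK] obtain Sobolev estimates for $u/d^a$ of order below $\min\{\tau,a\}$.
- Weighted Sobolev theories without a boundary component are developed in [CKR, DR].

### Results

We say that $\Omega$ satisfies $(\Gamma_\theta)$ if one of the following holds:

- **(H)** $\partial\Omega\in C_*^{1+\tau}$ for some $\tau>\max\{0,\theta-1/q\}$;
- **(B)** $\theta>n/q$ and $\partial\Omega\in B_q^{1+\theta-1/q}$.

For $q=\infty$, (B) means $\partial\Omega\in C_*^{1+\theta}$ with $\theta>0$. We use the regularized distance $\rho$ of Lemma 2.5, extended by zero. For some $\lambda\in(0,1)$ it satisfies
$$\rho\in C^\infty(\Omega),\qquad \rho\approx d,\qquad |\nabla^j\rho|\le C_j\,d^{1+\lambda-j}\quad(j\ge2).\tag{1.2}$$
In Theorems 1 and 2 we assume $s>-a$ and
$$\sigma>|s|,\qquad\text{or}\qquad q=\infty\ \text{ and }\ \sigma=s>0.\tag{1.3}$$

**Theorem 1 (structure).** *Let $\theta=a+s$ and assume $(\Gamma_\theta)$. For an integer $m>2a+s$ put*
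$$V=\{v\in L^1(\Omega):d^{m-\theta}\nabla^mv\in L^q(\Omega)\},\qquad X=\dot A^{2a+s}(\overline\Omega)+\rho^aV.$$

*(a) $X$ is exactly the set of solutions of (1.1) with $f\in A^s(\Omega)$. The map $P:X\to A^s(\Omega)$ is Fredholm of index zero, and*
$$\|u\|_X\approx\|f\|_{A^s(\Omega)}+\|u\|_{L^1}.$$

*(b) The map $u\mapsto u/\rho^a$ is bounded from $X$ to $A^\theta(\Omega)$. If $\theta>1/q$, the boundary value of $u/d^a$, namely $\operatorname{tr}_au=(|\nabla\rho|^au/\rho^a)|_{\partial\Omega}$, lies in $B_q^{\theta-1/q}(\partial\Omega)$.*

*(c) If $\theta<1/q$, then $X=\dot A^{2a+s}(\overline\Omega)$. If $0<\theta-1/q<1$, then $\operatorname{tr}_a$ has a bounded right inverse $\mathcal K$ with values in $\rho^aV$, and*
$$X=\dot A^{2a+s}(\overline\Omega)\oplus\mathcal K B_q^{\theta-1/q}(\partial\Omega).$$
*If $J<\theta-1/q<J+1$ with $J\in\mathbb N$, the same holds for the boundary $J$-jet of $u/\rho^a$ and the Besov space of Whitney jets.*

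**Theorem 2 (gradients).** *Let $u$ solve (1.1) with $f\in A^s(\Omega)$.*

*(a) Let $\theta=2a+s-1$ and assume $(\Gamma_\theta)$. Then*
$$\|\rho^{1-a}\nabla u\|_{A^\theta(\Omega)}\lesssim\|f\|_{A^s(\Omega)}+\|u\|_{L^1}.$$

*(b) Let $\theta=a+s<1+1/q$ and assume $(\Gamma_\theta)$. For $0\le t\le2a+s-1$, with $t>0$ if $q=\infty$,*
$$\|\rho^{1-\theta+t}\nabla(u/\rho^a)\|_{\dot A^t(\overline\Omega)}\lesssim\|f\|_{A^s(\Omega)}+\|u\|_{L^1}.$$

**The true distance.** Suppose $\partial\Omega\in C^{1+\tau}$ with $0<\tau\notin\mathbb N$, where $\tau>\theta-1/q$, or $q=\infty$ and $\tau=\theta$. As in [G26], smooth $d$ away from the boundary. Then $d$ can replace $\rho$ in the first assertion of Theorem 1(b) and in Theorem 2(a), provided $\tau>1$ or $\theta<1$. It can replace $\rho$ in Theorem 2(b) provided $\tau>\max\{1,t\}$. In particular, all the gradient estimates in [G26, Theorems 1.5 and 1.6] follow, with $\varepsilon=0$.

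**Theorem 3 (necessity).** *Let $\partial\Omega\in C^{1+\lambda}$ for some $\lambda>0$, and let $\theta>1/q$. Let $u$ solve (1.1) with $P=(-\Delta)^a$ and $f=1$. Each of the following implies $\partial\Omega\in B_q^{1+\theta-1/q}$:*

1. *$(u/d^a)|_{\partial\Omega}\in B_q^{\theta-1/q}(\partial\Omega)$;*
2. *$u/d^a\in A^\theta(\Omega)$;*
3. *$\rho^{1-a}\nabla u\in A^\theta(\Omega)$, where $\rho$ is $d$ or any function satisfying (1.2).*

For $q<\infty$ and $C^{1+\tau}$ domains, the hypotheses compare as follows.

| | [AG, G26] | This paper |
|---|---|---|
| Structure of the solution space | $\tau>2a+s$, $\tau\ge1$ | $\tau>\max\{0,a+s-1/q\}$ |
| Estimate for $\nabla u$ | $\tau>2a+s$, $a>\frac12$ | $\tau>\max\{0,2a+s-1-1/q\}$, all $a$ |
| Coefficients and data | $\sigma>2a+s$, $s\ge0$ | $\sigma>\lvert s\rvert$, $s>-a$ |

By Theorem 3, for $\theta>n/q$ condition (B) is **necessary and sufficient** for Theorem 1 and for Theorem 2(a), among $C^{1+\lambda}$ domains. For example, if $a>\frac12$ and $P=(-\Delta)^a$, then $d^{1-a}\nabla u\in C^{2a-1}(\overline\Omega)$ for all bounded $f$ if and only if $\partial\Omega\in C^{2a}$.

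For $1/q<\theta\le n/q$ we do not characterize the admissible domains. The threshold in (H) is still sharp there, since $C_*^\gamma\not\subset B^\gamma_{q,\mathrm{loc}}$. For $s>0$, condition (1.3) is also sharp on the Hölder scale, because $c(x)(-\Delta)^a$ maps the function $u$ of Theorem 3 to $c$.

For $q=\infty$, Theorem 1 extends the exponent of [AR] to variable coefficients, complex symbols and all integer cases, although we require smoothness in $\xi$. The Hölder case of Theorem 3(1) overlaps with the free boundary results of [BRW, L]. The contribution of Theorem 3 is the exact Besov conclusion for every $q$.

### Method

We do not flatten the rough boundary. On a Whitney ball of radius $r$ we replace $\rho$ by a polynomial, and we use this polynomial up to a larger radius $r^{1-\varepsilon}$. After many differentiations of the equation, the resulting smooth model contributes an arbitrarily high power of $r$. The remainder is controlled linearly by the approximation error.

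The use of blow-up and a Liouville theorem comes from [RS, AR]. Equations modulo polynomials appear in [DSV, AR], and polynomial approximation for thin free boundaries in [DS]. The factorization in Section 3 is the Wiener–Hopf method used in [G15]. Besov conditions on the boundary are classical for differential operators [MS].

## 2. Spaces defined on Whitney balls

### Balls and sequences

Cover $\Omega$ by balls $B=B(x_B,r_B)$ with $r_B=d(x_B)/10$, such that the balls $\frac15B$ are disjoint. The balls $3B$ have bounded overlap. Let $\mathcal W_j$ be the generation with $2^{-j-1}<r_B\le2^{-j}$. At most $C(2^jR)^{n-1}$ of its centres lie in a ball of radius $R\ge2^{-j}$. Write
$$U=\{|y|<2\},\qquad v^B(y)=v(x_B+r_By),\qquad\langle y\rangle_B=1+|y-x_B|/r_B.$$
In formulas for sequences, $r$ denotes $(r_B)$.

Call $B$ *large* if $r_B\ge r_0$, and write $B'\succ B$ if $B\subset C_0B'$. A *chain* is a sequence of distinct balls in which consecutive ones meet. Since $\Omega$ is Lipschitz, we can fix $r_0$ and $C_0$ with two properties.

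- Every $B$ is joined to a large ball by a chain of balls $\succ B$.
- If $D=r_B+|x_B-x_{B'}|\le1/C_0$, then $B$ and $B'$ are joined by a chain of balls of radius at most $C_0D$, each of which is $\succ B$ or $\succ B'$.

For the second property, move up from both centres in a graph chart to height comparable to $D$, and then move across.

For $1\le q\le\infty$, let $\ell_q^\theta$ have the norm $\|(r_B^{n/q-\theta}e_B)\|_{\ell^q}$. These spaces grow as $\theta$ or $q$ decreases. Given an integer $m\ge1$ and a small $\delta>0$, define
$$(\mathcal H_ie)_B=\sum_{B'\succ B}\Big(\frac{r_B}{r_{B'}}\Big)^ie_{B'},\qquad(\mathcal Me)_B=\sum_{B'}\mu(B,B')e_{B'},$$
where $\mu(B,B')=(r_{B'}/r_B)^{n-\delta}\langle x_{B'}\rangle_B^{-n-m+\delta}$.

**Lemma 2.1.** *On $\ell_q^\theta$, the operator $\mathcal H_i$ is bounded if $\theta-1/q<i$, and $\mathcal M$ is bounded if $\delta-1<\theta-1/q<m$.*

*Suppose that $\beta\in\ell^\tau_\infty$ with $\tau>\max\{0,\theta-1/q\}$, or that $\beta\in\ell_q^\theta$ with $\theta>n/q$. Then for small $\varepsilon>0$,*
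$$\|\beta\,\mathcal H_0e\|_{\ell_q^\theta}\lesssim\|e\|_{\ell_q^{\theta-\varepsilon}}.\tag{2.1}$$

*Proof.* Give each ball of $\mathcal W_j$ the mass $2^{-j(n-1)}$. The norm of $\ell_q^\theta$ is then equivalent to the $\ell^q$ norm of $2^{j(\theta-1/q)}\|e\|_{L^q(\mathcal W_j)}$.

Apply Schur's test to the blocks from $\mathcal W_{j'}$ to $\mathcal W_j$. The block of $\mathcal H_i$ has norm $O(2^{-i(j-j')})$ and vanishes for $j'>j+C$. The block of $\mathcal M$ has norm $O(2^{-m(j-j')})$ for $j'\le j$, and $O(2^{-(1-\delta)(j'-j)})$ for $j'\ge j$. Summing geometric series gives the boundedness assertions.

In the first case of (2.1), use that $\mathcal H_0$ is bounded on $\ell_q^{\theta-\tau}$. In the second, $|e_B|\le r_B^{\theta-\varepsilon-n/q}\|e\|_{\ell_q^{\theta-\varepsilon}}$. Each generation contains boundedly many balls $\succ B$, so $\mathcal H_0e$ is a bounded sequence. ∎

We use the characterization of Besov spaces by oscillations [T92, §3.5.1]. Let $\operatorname{osc}g(x',R)$ be the mean $L^1$ distance, on $B(x',R)\subset\mathbb R^{n-1}$, from $g$ to the polynomials of degree $<m$. For $0<\gamma<m$, a function $g\in L^q$ lies in $B^\gamma_q$ if and only if $(2^{j\gamma}\|\operatorname{osc}g(\cdot,2^{-j})\|_{L^q})_{j\ge0}\in\ell^q$. Locally in a graph chart, and for any fixed $\Lambda\ge2$, this reads
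$$g\in B_q^{\gamma}\iff\big(\operatorname{osc}g(x_B',\Lambda r_B)\big)_B\in\ell_q^{\gamma+1/q}.\tag{2.2}$$

### Local polynomial approximation

Fix a nonzero $\phi\ge0$ in $C_c^\infty(\{|y|<1\})$. If $B$ is not large, let $\pi_Bv$ be the polynomial of degree $<m$ such that $\int(v-\pi_Bv)^B\phi\,y^\alpha\,dy=0$ for $|\alpha|<m$. If $B$ is large, put $\pi_Bv=0$.

A *local norm* of $v$ on $B$ is the norm of $v^B$ in a fixed space $A^t(U)$, $W^j_q(U)$, $W^j_1(U)$ or $C^j(\overline U)$. Let $e_B(v)$ be the local norm of $v-\pi_Bv$. Unless $B$ is large, it is comparable to the distance from $v$ to the polynomials of degree $<m$. Define the tail
$$T_B(h)=r_B^{-n}\int_\Omega|h|\,(d/r_B)^{-\delta}\langle y\rangle_B^{-n-m+\delta}\,dy.$$

**Lemma 2.2.** *Let $e=e(v)$.*

*(a) $r_B^i\sup_{2B}|\nabla^i\pi_Bv|\lesssim(\mathcal H_ie)_B$.*

*(b) The local norm of $v-\pi_Bv$, taken over $3B$ instead of $2B$, is $\lesssim(\mathcal Me)_B$.*

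*(c) If the local norm dominates that of $W^i_1$, then $T_B(\nabla^i(v-\pi_Bv))\lesssim\mathcal M(r^{-i}e)_B$.*

*Proof.* Suppose $2B_1\cap2B_2$ contains a ball of comparable radius, as it does when $B_1$ and $B_2$ meet. Equivalence of norms on polynomials gives
$$|\nabla^i(\pi_{B_1}v-\pi_{B_2}v)(y)|\lesssim r_{B_1}^{-i}\langle y\rangle_{B_1}^{m-1}(e_{B_1}+e_{B_2}).\tag{2.3}$$
Summation along chains proves (a) and (b).

For (c), put $\tilde e=r^{-i}e$ and $D=r_B+|x_B-x_{B'}|$. The same summation gives
$$\sup_{B'}|\nabla^i(\pi_{B'}v-\pi_Bv)|\lesssim\sum_{B''\succ B',\ r_{B''}\lesssim D}\tilde e_{B''}+\sum_{B''\succ B,\ r_{B''}\lesssim D}\Big(\frac D{r_{B''}}\Big)^{m-1}\tilde e_{B''}.$$
Multiply by $\mu(B,B')$ and sum over $B'$.

In the first sum, $\langle x_{B''}\rangle_B\lesssim\langle x_{B'}\rangle_B$ and $\sum_{B'\prec B''}r_{B'}^{n-\delta}\lesssim r_{B''}^{n-\delta}$. So the coefficient of $\tilde e_{B''}$ is $O(\mu(B,B''))$.

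In the second sum, group the balls $B'$ by the dyadic size of $D$. The coefficient is at most a constant times
$$\sum_{D\gtrsim r_{B''}}(r_B/D)^m(D/r_{B''})^{m-1}\lesssim(r_B/r_{B''})^m\approx\mu(B,B'').$$
Finally, the mean of $|\nabla^i(v-\pi_{B'}v)|$ on $B'$ is $O(\tilde e_{B'})$. ∎

For $t,\theta\in\mathbb R$ and $m>\theta$, define Banach spaces of distributions on $\Omega$ by the norms
$$\|v\|_{K^{t,\theta}}=\big\|\big(\|v^B\|_{A^t(U)}\big)\big\|_{\ell_q^\theta},\qquad\|v\|_{Y^{t,\theta}}=\big\|\big(\|(v-\pi_Bv)^B\|_{A^t(U)}\big)\big\|_{\ell_q^\theta}.$$
We add the subscript $q$ when needed. The index $t$ measures interior regularity, and $\theta$ measures boundary regularity.

Take a partition of unity $\chi_B\in C_c^\infty(\frac32B)$ with $|\nabla^j\chi_B|\lesssim r_B^{-j}$, and set $Sv=\sum\chi_B\pi_Bv$.

**Lemma 2.3.**

*(a) $Y^{t,\theta}$ does not depend on $m$, and it equals $K^{t,\theta}$ if $\theta<1/q$. Differentiation maps it to $Y^{t-1,\theta-1}$. It embeds compactly in $Y^{t-\varepsilon,\theta-\varepsilon}$ for $\varepsilon>0$.*

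*(b) $K^{t,t}=\dot A^t(\overline\Omega)$ for $t>0$, and $Y^{t,t}=A^t(\Omega)$ for all $t$.*

*(c) If $e(v)\in\ell_q^\theta$ for some local norm, then $Sv\in Y^{t,\theta}$ for every $t$, with a corresponding bound. The map $I-S:Y^{t,\theta}\to K^{t,\theta}$ is bounded.*

*Proof.* (a) Let $0\le m'<m$ with $m'>\theta-1/q$. By Lemma 2.2(a), replacing $\pi_Bv$ by its Taylor polynomial of degree $<m'$ costs $O((\mathcal H_{m'}e)_B)$. Lemma 2.1 gives the first two assertions. The third is immediate. Compactness follows from local compactness and the factor $r_B^\varepsilon$.

(b) Triebel's refined localization theorem [T08, Proposition 3.10] states that, for $t>0$, the space $\dot A^t(\overline\Omega)$ is characterized by the norm $\|(\|\chi_Bv\|_{A^t(\mathbb R^n)})\|_{\ell^q}$. By homogeneity [T08, Theorem 2.11], $\|\chi_Bv\|_{A^t}\approx r_B^{n/q-t}\|(\chi_Bv)^B\|_{A^t}$. This proves the first identity. Both results also hold for $B^t_{1,1}$, so duality gives $A^t(\Omega)=K^{t,t}$ for $t<0$.

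On a bounded Lipschitz domain, $v\in A^t$ if and only if $\partial^\alpha v\in A^{t-m}$ for $|\alpha|\le m$, with equivalent norms [SY, Theorem 1.1]. On $U$, this and compactness give
$$\inf_{\deg\pi<m}\|h-\pi\|_{A^t(U)}\approx\|\nabla^mh\|_{A^{t-m}(U)}.\tag{2.4}$$
Take $m>t$. If $v\in A^t(\Omega)$, then $\nabla^mv\in K^{t-m,t-m}$, so $v\in Y^{t,t}$ by (2.4). If $v\in Y^{t,t}$, then (a) puts all its derivatives of order at most $m$ in $K^{t-m,t-m}=A^{t-m}(\Omega)$. Hence $v\in A^t(\Omega)$.

(c) On $2B$ we have $Sv-\pi_Bv=\sum\chi_{B'}(\pi_{B'}v-\pi_Bv)$, with boundedly many terms. Apply (2.3). ∎

**Lemma 2.4.** *Let $c\in Y_\infty^{\sigma,\tau}$ with $\sigma,\tau>0$. Let $|t|<\sigma$ and $\theta<\tau+1/q$. If $q=\infty$, the equalities $t=\sigma$ and $\theta=\tau$ are also allowed. Then for small $\varepsilon>0$,*
$$\|cv\|_{Y^{t,\theta}}\lesssim\|c\|_{L^\infty}\|v\|_{Y^{t,\theta}}+\|c\|_{Y_\infty^{\sigma,\tau}}\|v\|_{Y^{t-\varepsilon,\theta-\varepsilon}}.$$

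*Proof.* We may use polynomials of degree $<2m$ for $cv$. Write
$$cv-\pi_Bc\,\pi_Bv=c(x_B)(v-\pi_Bv)+(c-c(x_B))(v-\pi_Bv)+(c-\pi_Bc)\pi_Bv.$$
The first term is immediate. For the second, use the standard paraproduct estimate on $U$ (see [RuS, Chapter 4]),
$$\|gh\|_{A^t}\lesssim\|g\|_{L^\infty}\|h\|_{A^t}+\|g\|_{C_*^\sigma}\|h\|_{A^{t-\varepsilon}}.$$
Here $\|c^B-c(x_B)\|_{C_*^\sigma(U)}\lesssim r_B^\varepsilon\|c\|_{Y_\infty^{\sigma,\tau}}$, since $Y_\infty^{\sigma,\varepsilon}$ can be defined with $m=1$. For the third term, use Lemma 2.2(a) and (2.1) with $\beta=e(c)$. ∎

**Lemma 2.5.** *Let $1<q_1\le\infty$, $\vartheta>n/q_1$ and $\partial\Omega\in B_{q_1}^{1+\vartheta-1/q_1}$. There is a function $\rho\in\bigcap_tY_{q_1}^{t,1+\vartheta}$ satisfying (1.2).*

*Proof.* Fix $0<\lambda<\min\{1,\vartheta-n/q_1\}$. Using a smooth partition of unity, glue the functions $x_n-\zeta(x')$ in the boundary charts and the constant $1$ in the interior. This gives $\rho_0\in C^{1+\lambda}(\overline\Omega)$ with $\rho_0\approx d$.

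By (2.2) and Taylor approximation of the cutoffs, $e(\rho_0)\in\ell_{q_1}^{1+\vartheta}$ for the local norm $L^1$ and large $m$. Thus $S\rho_0\in\bigcap_tY_{q_1}^{t,1+\vartheta}$. Since $|S\rho_0-\rho_0|\lesssim d^{1+\lambda}$, a modification of $S\rho_0$ on a compact subset of $\Omega$ gives $\rho\approx d$. Finally $\rho\in\bigcap_tY_\infty^{t,1+\lambda}$, and with $m=2$ this is the derivative bound in (1.2). ∎

We take $(q_1,\vartheta)=(\infty,\tau)$ in case (H), and $(q_1,\vartheta)=(q,\theta)$ in case (B). Only the properties stated in the lemma will be used.

By (1.2), $\rho\in C^{1+\lambda}(\overline\Omega)$, and on $\partial\Omega$ its gradient is a positive multiple of the inner normal. Also $\rho^zK^{t,\theta}=K^{t,\theta+z}$ for real $z$.

## 3. Two facts about smooth models

For $p\in\mathcal E$ and $0<R\le1$, put $p^R(\xi)=R^{2a}p(\xi/R)$. Fix a smooth radial $\omega$ that vanishes for $|\xi|\le1$ and equals $1$ for $|\xi|\ge2$. Uniformly in $R$, the symbols $\omega p^R$ are bounded in $\mathcal E$, the functions $(1-\omega)p^R$ are bounded, and
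$$|\nabla^j\mathcal F^{-1}p^R(z)|\lesssim|z|^{-n-2a-j}\qquad(z\ne0).\tag{3.1}$$

The first lemma is a uniform version of the transmission property [H, §18.2].

**Lemma 3.1.** *Let $\varphi$ range over a bounded set of real functions in $C^\infty(\overline U)$ with $\partial_n\varphi\ge c>0$. Let $g$ range over a bounded set of smooth functions supported in $\{|y|\le1\}$. Then every derivative of $p^R(D)(g\varphi_+^{a-1})$ is bounded on $\{|y|<1,\ \varphi>0\}$ by a seminorm of $p$, uniformly in $R,\varphi,g$.*

*Proof.* The part $(1-\omega)p^R$ contributes a uniformly smooth function. Cut off the operator $(\omega p^R)(D)g$ on the left, and change variables by $x=(y',\varphi(y))$. We obtain $c(x,D)$ with a classical symbol whose seminorms are controlled.

The symbol $c$ is even. Indeed, the composition and change-of-variables formulas [H, §18.1] involve linear substitutions in $\xi$, derivatives in $\xi$, and multiplication by monomials in $\xi$. These operations change degree and parity together.

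Now
$$c(x,D)x_{n,+}^{a-1}=\frac{\Gamma(a)}{2\pi}\int e^{ix_n\xi_n}c(x,0,\xi_n)(i\xi_n)^{-a}\,d\xi_n.$$
Evenness gives $c(x,0,\xi_n)\sim\sum c_j(x)|\xi_n|^{2a}\xi_n^{-j}$ as $\xi_n\to\pm\infty$. Also $|\xi_n|^{2a}(i\xi_n)^{-a}=(-i\xi_n)^a$. The amplitude is therefore a finite sum of terms $\tilde c_j(x)(1-i\xi_n)^{a-j}$, plus a locally integrable remainder with any prescribed decay. The inverse Fourier transforms of these terms vanish for $x_n>0$. The remainder contributes a function with any prescribed number of bounded derivatives. ∎

Let $\mathbb H=\{x_n>0\}$, and let $p_0$ be the homogeneous principal symbol of a strongly elliptic $p\in\mathcal E$. Call a function *tempered* if it lies in $L^1(\langle x\rangle^{-N}dx)$ for some $N$. An *entire solution* is a tempered $W$, vanishing outside $\mathbb H$, such that
$$(\partial^\alpha\mathcal F^{-1}p_0)*W=0\quad\text{in }\mathbb H$$
for all $\alpha$ of sufficiently high order.

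**Lemma 3.2.** *Let $W$ be an entire solution.*

*(a) If $x_n^{-a}W$ is tempered, then it is a polynomial on $\mathbb H$.*

*(b) Let $p_0=|\xi|^{2a}$ and $g=x_n^{1-a}W$. If $g,\nabla g,\nabla^2g$ are tempered on $\mathbb H$ and the trace of $\partial_ng$ is a polynomial, then $g$ is a polynomial.*

*Proof. Step 1: $W$ is a polynomial in $x'$.* Let $\chi\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$ and $W_1=\chi(D')W$. For any $k$ we can write $\chi=\sum_{|\alpha|=k}\chi_\alpha\xi'^\alpha$, with $\chi_\alpha$ of the same kind. Hence $p_0(D)W_1=0$ in $\mathbb H$.

For $\xi'\ne0$, the function $\xi_n\mapsto\log(p_0/|\xi|^{2a})$ is smooth on the circle $\mathbb R\cup\{\infty\}$, by homogeneity and evenness. Split its Fourier series on that circle to write it as $\psi_++\psi_-$. Here $\psi_\pm$ are smooth in all variables, bounded and holomorphic in $\pm\operatorname{Im}\xi_n<0$, and normalized by $\psi_+(\xi',\infty)=0$. Then
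$$p_0=p_+p_-,\qquad p_\pm=(|\xi'|\pm i\xi_n)^ae^{\psi_\pm}.$$
After a cutoff in $\xi'$, the multipliers $p_\pm$ and $1/p_\pm$ act on $\mathcal S'$ and preserve support in $\{\pm x_n\ge0\}$. So $p_+(D)W_1=p_-(D)^{-1}p_0(D)W_1$ is supported in $\{x_n=0\}$. It follows that
$$\widehat W_1=\sum_{j=0}^J(|\xi'|+i\xi_n)^{j-a}e^{-\psi_+}\,\widehat c_j(\xi'),$$
where the $c_j$ have spectrum in $\operatorname{supp}\chi$ and are therefore smooth.

Expand $e^{-\psi_+}$ at infinity in powers of $(|\xi'|+i\xi_n)^{-1}$. For $x_n>0$, the inverse transform in $\xi_n$ of $(|\xi'|+i\xi_n)^{-z}$ is $x_n^{z-1}e^{-|\xi'|x_n}/\Gamma(z)$. Thus, locally uniformly in $x'$,
$$W_1=x_n^{a-1-J}\big(c_J(x')/\Gamma(a-J)+o(1)\big)\qquad(x_n\downarrow0).$$

In case (a), local integrability of $x_n^{-a}W_1$ forces all $c_j$ to vanish. In case (b), local integrability of $W_1$ leaves only $c_0$, and $\chi(D')g=e^{-x_n|D'|}c_0/\Gamma(a)$. The boundary condition gives $|D'|c_0=0$, so $c_0=0$.

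In both cases $\widehat W$ is supported in $\{\xi'=0\}$. Hence $W$ is a polynomial in $x'$ whose coefficients are tempered functions of $x_n$.

*Step 2: an entire solution that is polynomial in $x'$ equals $x_{n,+}^{a-1}\pi$ for a polynomial $\pi$.* First, every $x_{n,+}^{a-1}\pi$ is an entire solution. For a monomial $\pi$ and large $|\alpha|$, the convolution is homogeneous of negative degree. It is bounded in $\mathbb H$ near $0$ by Lemma 3.1, so it vanishes in $\mathbb H$.

Tangential derivatives of $W$ are entire solutions of lower degree in $x'$. By induction on that degree, we may therefore assume $W=W(x_n)$.

Let $I_\pm^z=\mathcal F^{-1}(\pm i\xi_n+0)^z$. This distribution is supported in $\pm[0,\infty)$ and is $O(|x_n|^{-1-z})$ at infinity. For a large integer $l$, the equation reads
$$I_-^{l+a}*I_+^{l+a}*W=0\quad\text{on }(0,\infty).$$
Convolve with $I_-^{l-a}$; the decay justifies associativity. Since $I_-^{2l}=I_+^{2l}$, we find that $I_+^{3l+a}*W$ is supported at $0$. Inverting in the convolution algebra of distributions supported in $[0,\infty)$ shows that $W$ is a finite combination of powers $x_{n,+}^{a+j}$, $j\in\mathbb Z$. Local integrability forces $j\ge-1$.

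This proves (b). In case (a), the integrability hypothesis also makes $\pi$ divisible by $x_n$. ∎

## 4. The geometric estimate

Let $\rho$ satisfy (1.2). Let $m,M\ge2$ be integers and let $\delta<\lambda$. On $\Omega_B=(\Omega-x_B)/r_B$, with boundary distance $d_B$, set
$$\rho_B=\rho^B/r_B,\qquad\tilde\rho_B=(\pi_B\rho)^B/r_B,\qquad h_B=\rho_B-\tilde\rho_B.$$
Define
$$b_B=\|h_B\|_{C^M(\overline U)},\qquad\beta=r^m+\mathcal Lb,\qquad\mathcal Lb=\sum_{i=0}^2r^{i-1}\mathcal M(r^{1-i}b).$$
By Lemma 2.1,
$$\mathcal L\text{ is bounded on }\ell_q^\theta\quad\text{if }\ \delta<\theta-1/q<m-1.\tag{4.1}$$
By (1.2), $b\in\ell_\infty^\lambda$, and hence $\beta\in\ell_\infty^\lambda$. Lemma 2.2(c) gives
$$\sum_{i=0}^2\int_{\Omega_B}|\nabla^ih_B|\,d_B^{-\delta}\langle y\rangle^{-n-m+\delta}\,dy\lesssim\beta_B.\tag{4.2}$$

For small $B$ we use a graph chart, in which $\Omega_B$ is locally $\{y_n>\zeta_B(y')\}$. Fix $\chi\in C_c^\infty(\{|y|<1\})$ equal to $1$ for $|y|\le\frac12$. Put
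$$L=r_B^{-\lambda/(2m)},\qquad w_B=\chi(\cdot/L)\big(\rho_B^a-(\tilde\rho_B)_+^a\big).$$

**Lemma 4.1.** *There is $k_0$ such that the following hold when $r_B$ is small.*

*(a) $\|w_B\|_{C^M(\{|y|\le3\})}\lesssim\beta_B$. For $\Lambda\ge1$ and $\kappa>0$,*
$$\int_{\Omega_B\cap\{|y|<\Lambda,\ d_B<\kappa\}}|w_B|\lesssim\kappa^a\Lambda^{n+m}\beta_B,\qquad\int_{\{|y|<\Lambda\}\setminus\Omega_B}|w_B|\lesssim r_B^{a\lambda}\Lambda^{n+2m}\beta_B.$$

*(b) Let $p\in\mathcal E$ and $j\ge k_0$. Let $\pi$ have degree $<m$ and coefficients bounded by $1$. Then*
$$\big|\nabla^jp^{r_B}(D)\big(\pi(\rho_B^a-w_B)\big)\big|\le C_jr_B^{m+1}\quad\text{on }\{|y|<L/4,\ \tilde\rho_B>0\}.$$

*(c) There is a polynomial $\tilde\zeta_B$ of degree at most $k_0$, with uniformly bounded coefficients, such that $\int_{|y'|<\Lambda}|\zeta_B-\tilde\zeta_B|\le C_\Lambda\beta_B$ for $1\le\Lambda\le L$.*

*Proof.* By (1.2), $\tilde\rho_B$ differs from the affine Taylor polynomial of $\rho_B$ at $0$ by a polynomial with coefficients $O(r_B^\lambda)$. This has two consequences. First, $|h_B|\lesssim r_B^\lambda\langle y\rangle^m$ on $\Omega_B$. Second, the polynomial $\varphi=L^{-1}\tilde\rho_B(L\,\cdot)$ differs from a bounded affine function by $O(r_B^{\lambda/2})$ in its coefficients. In particular, $\partial_n\tilde\rho_B\ge c>0$ on $\{|y|\le CL\}$ for any fixed $C$.

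(a) We may assume $\Lambda\le L$. For $|y'|<\Lambda$, let $h^\sharp(y')$ be the supremum of $|h_B|$ on the segment $0\le y_n-\zeta_B(y')\le C\Lambda$. Integration along these segments and (4.2) give
$$\int_{|y'|<\Lambda}h^\sharp\lesssim\Lambda^{n+m}\beta_B.\tag{4.3}$$
In $\Omega_B$ we have $|w_B|\lesssim\rho_B^{a-1}|h_B|$ and $\rho_B\approx y_n-\zeta_B(y')$. This proves the first integral bound.

Outside $\Omega_B$ we have $\tilde\rho_B(y)\le h^\sharp(y')-c(\zeta_B(y')-y_n)$. The second integral is therefore $\lesssim\int(h^\sharp)^{1+a}$. Now use (4.3) and $h^\sharp\lesssim r_B^\lambda\Lambda^m$.

Where $\rho_B$ and $\tilde\rho_B$ are positive and the cutoff equals $1$,
$$w_B=h_B\int_0^1a(\tilde\rho_B+zh_B)^{a-1}\,dz.\tag{4.4}$$
With Lemma 2.2(b), this gives the $C^M$ bound.

(b) Write
$$\pi(\rho_B^a-w_B)=L^{a+m}(g\varphi_+^{a-1})(\cdot/L)+(1-\chi(\cdot/L))\pi\rho_B^a,$$
where $g=L^{-m}\pi(L\,\cdot)\chi\varphi$ is uniformly smooth. Apply Lemma 3.1 with $R=r_BL$ to the first term, and (3.1) to the second. For $j\ge m$, each contributes $O(L^{m-a-j})$. Choose $k_0$ so that $L^{m-k_0}\le r_B^{m+1}$.

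(c) Apply the implicit function theorem to $\varphi$. It shows that $\tilde\rho_B$ vanishes on the graph of a function $\zeta^*$ over $\{|y'|\le L\}$, with $|\nabla^j\zeta^*|\lesssim L^{1-j}$ for $j\ge1$. Since $\partial_n\tilde\rho_B\ge c$, we have $|\zeta_B-\zeta^*|\lesssim h^\sharp$. Take for $\tilde\zeta_B$ the Taylor polynomial of $\zeta^*$ of degree $k_0$, and use (4.3) and $L^{-k_0}\le\beta_B$. ∎

## 5. Constant coefficients

Let $s>-2a$ and $\theta\ge0$, and assume $(\Gamma_\theta)$. Define
$$X^{s,\theta}=\rho^aY^{s+2a,\theta},\qquad Z^{s,\theta}=Y^{s,\theta-a}.$$
Lemma 2.3(a) and Hölder's inequality give
$$Y^{t,-\delta}=K^{t,-\delta}\subset L^1(\Omega,d^{-2\delta})\qquad(t>0,\ 3\delta<1-1/q).\tag{5.1}$$
In particular, $X^{s,\theta}$ embeds compactly in $L^1$.

**Proposition 5.1.** *Let $P=p(D)$ with $p\in\mathcal E$.*

*(a) $P:X^{s,\theta}\to Z^{s,\theta}$ is bounded, with norm controlled by a seminorm of $p$. It is compact if $p_0=0$.*

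*(b) Let $p$ be strongly elliptic. Suppose $u$ vanishes outside $\Omega$, $d^{-a-\delta'}u\in L^1(\Omega)$ for some $\delta'>0$, and $Pu\in Z^{s,\theta}$. Then $u\in X^{s,\theta}$, and*
$$\|u\|_{X^{s,\theta}}\lesssim\|Pu\|_{Z^{s,\theta}}+\|u\|_{L^1}.$$

Choose $m$ large, $M>s+2a$ and $\delta$ small. By Lemma 2.5 and (4.1), the sequence $\beta$ satisfies (2.1). Put $N=n+3m$ and fix an even $k>\max\{k_0,N,s\}$. Write
$$[f]_B=r_B^a\|\nabla^k(f^B)\|_{A^{s-k}(U)}.$$
By (2.4), the norm of $f$ in $Z^{s,\theta}$ is equivalent to $\|[f]\|_{\ell_q^\theta}$ plus its local norms on the large balls. If $u^B=r_B^aW$, then $[Pu]_B=\|\nabla^kp^{r_B}(D)W\|_{A^{s-k}(U)}$.

*Proof of (a).* Split $W$ by a cutoff supported in $\{|y|<3\}$ and equal to $1$ near $\overline U$. The multiplier theorem and (3.1) give
$$[Pu]_B\lesssim\|W\|_{A^{s+2a}(\{|y|<3\})}+\int|W|\langle y\rangle^{-N}.\tag{5.2}$$
Apply this to $w_B$ times a polynomial, and use Lemma 4.1(a) and (b). For small $B$ and $\deg\pi<m$, we obtain
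$$[P(\rho^a\pi)]_B\lesssim\beta_B\sup_B|\pi|.\tag{5.3}$$

Let $u=\rho^av$, and let $E=e(v)$ for the local norm $A^{s+2a}$. Write $v=(v-\pi_Bv)+\pi_Bv$. By (5.2), (5.3) and Lemma 2.2,
$$[Pu]_B\lesssim(\mathcal ME)_B+\beta_B(\mathcal H_0E)_B$$
for small $B$. On the finitely many other balls, use pseudolocality and (5.1). Lemma 2.1 now proves boundedness.

If $p_0=0$, then $p$ has order $2a-\varepsilon$ for small $\varepsilon>0$. So (5.2) holds with $A^{s+2a-\varepsilon}$ on the right and an extra factor $r_B^\varepsilon$. With (2.1), this gives $\|Pu\|_{Z^{s,\theta}}\lesssim\|v\|_{Y^{s+2a-\varepsilon,\theta-\varepsilon}}$, which proves compactness. ∎

Part (b) needs two lemmas. Let $B_j$ be balls with radii $r_j\to0$. Along a subsequence, $\Omega_{B_j}$ converges to a half-space $\mathbb H=\{y\cdot\nu>-10\}$, and $\rho_{B_j}\to c\,d_{\mathbb H}$ in $C^\infty_{\rm loc}(\mathbb H)$ with $c>0$. Lemma 3.2 applies to this half-space after a rigid motion.

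**Lemma 5.2.** *Let $p$ be strongly elliptic. Let $W_j$ be compactly supported and bounded in $L^1(\langle y\rangle^{-N})$. Suppose $\nabla^kp^{r_j}(D)W_j\to0$ in $A^{s-k}_{\rm loc}(\mathbb H)$. Then a subsequence converges in $A^{s+2a}_{\rm loc}(\mathbb H)$.*

*If it also converges in $L^1_{\rm loc}(\mathbb R^n)$ to a function $W$ vanishing outside $\mathbb H$, then $W$ is an entire solution.*

*Proof.* For $\psi\in\mathcal S$ and $|\alpha|=k$, the functions $\partial^\alpha p^{r_j}(-D)\psi$ are uniformly $O(\langle y\rangle^{-N-1})$ by (3.1). They converge uniformly to $\partial^\alpha p_0(-D)\psi$. This proves the last assertion. It also shows that $F_j=|D|^kp^{r_j}(D)W_j$ is bounded in $\mathcal S'$.

For large $j$, the symbols $Q_j=\omega/(|\xi|^kp^{r_j})$ are bounded in $S^{-2a-k}_{1,0}$. For $\psi\in C_c^\infty(\mathbb H)$,
$$W_j=Q_j(D)(\psi F_j)+Q_j(D)((1-\psi)F_j)+(1-\omega(D))W_j.$$
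The first term tends to $0$ in $A^{s+2a}$. The other two are locally bounded in $C^\infty$ on the interior of $\{\psi=1\}$. A diagonal argument finishes the proof. ∎

Write $B'\sim_\Lambda B$ if $r_{B'}\ge r_B/\Lambda$ and $|x_{B'}-x_B|\le\Lambda r_B$. The form of $\mu$ shows that $\beta_{B'}\le C_\Lambda\beta_B$ for such balls.

**Lemma 5.3.** *Let $p$ be strongly elliptic and $\eta>0$. There is $\Lambda$ such that*
$$\|h^B\|_{A^{s+2a}(U)}\le\Lambda\sum_{B'\sim_\Lambda B}[P(\rho^ah)]_{B'}+\eta\,T_B(h)$$
*whenever $r_B<1/\Lambda$, $h\in A^{s+2a}_{\rm loc}(\Omega)\cap L^1(\Omega,d^{-\delta})$ and $\pi_Bh=0$.*

*Proof.* Otherwise there are counterexamples $B_j,h_j$ with $\Lambda=j$. Normalize so that $g_j=h_j^{B_j}$ has norm $1$ in $A^{s+2a}(U)$. Then $T_{B_j}(h_j)\le1/\eta$, and the sum is at most $1/j$.

Lemma 5.2 applies to $W_j=\rho_{B_j}^ag_j$. So a subsequence of $g_j$ converges in $A^{s+2a}_{\rm loc}(\mathbb H)$ to a function $g$ of norm $1$ on $U$.

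On bounded sets, the tail bound shows that the integral of $|W_j|$ over $\{d_{B_j}<\kappa\}$ is $O(\kappa^a)$, uniformly in $j$. Hence $W_j$ converges in $L^1_{\rm loc}(\mathbb R^n)$, and its limit $(c\,d_{\mathbb H})^ag$ is an entire solution. By Fatou's lemma,
$$\int_{\mathbb H}|g|\,d_{\mathbb H}^{-\delta}\langle y\rangle^{-n-m+\delta}\,dy<\infty.\tag{5.4}$$
Lemma 3.2(a) shows that $g$ is a polynomial, and (5.4) forces $\deg g<m$. The conditions $\int g\phi\,y^\alpha=0$ for $|\alpha|<m$ pass to the limit. Hence $g=0$, a contradiction. ∎

*Proof of Proposition 5.1(b).* Take $2\delta\le\delta'$, and put $v=u/\rho^a$ and $f=Pu$. Interior regularity gives $v\in A^{s+2a}_{\rm loc}(\Omega)$. Let $E$ and $e$ be the sequences $e(v)$ for the local norms $A^{s+2a}$ and $L^1$, respectively. Then $e\lesssim E$, and the hypothesis on $u$ gives $e\in\ell_1^{2\delta}$.

Apply Lemma 5.3 to $h=v-\pi_Bv$. By (5.3) and Lemma 2.2,
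$$E_B\le C_\eta(\mathcal M[f])_B+C_\eta\beta_B(\mathcal H_0e)_B+C\eta(\mathcal Me)_B\tag{5.5}$$
for $r_B<r_1$, where $r_1$ is small in terms of $\eta$.

On the finitely many balls with $r_B\ge r_1$, interior estimates bound $E_B$ by a constant times $\|f\|_{Z^{s,\theta}}+\|u\|_{L^1}$. Therefore $e\le F+\mathcal Te$, where $F\ge0$,
$$\|F\|_{\ell_q^\theta}\lesssim\|f\|_{Z^{s,\theta}}+\|u\|_{L^1},\qquad\mathcal Te=C\eta\,\mathcal Me+C_\eta\,\beta\,\mathcal H_0(1_{\{r<r_1\}}e).$$

By (2.1), the second part of $\mathcal T$ has norm $O(r_1^\varepsilon)$ on $\ell_q^\theta$. The same holds on $\ell_1^{2\delta}$, since $\beta\in\ell_\infty^\lambda$. Choose first $\eta$ and then $r_1$ so that $\mathcal T$ has norm at most $\frac12$ on both spaces. Since $\mathcal T$ is positive,
$$e\le\sum_{i<j}\mathcal T^iF+\mathcal T^je.$$
The last term tends to $0$ in $\ell_1^{2\delta}$. Thus $\|e\|_{\ell_q^\theta}\le2\|F\|_{\ell_q^\theta}$, and (5.5) gives the bound for $E$. ∎

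**Corollary 5.4.** *The map $(1-\Delta)^a:X^{s,\theta}\to Z^{s,\theta}$ is an isomorphism.*

*Proof.* Condition $(\Gamma_0)$ holds for every $q$. By (5.1) and Proposition 5.1(b), an element of the kernel lies in $X_2^{-a,0}=\dot H_2^a(\overline\Omega)$. It vanishes by coercivity. The estimate in Proposition 5.1(b) shows that the range is closed.

If $q<\infty$ and $\theta=0$, then $C_c^\infty(\Omega)$ is dense in $Z^{s,0}=K^{s,-a}$. It lies in the range by Lax–Milgram and Proposition 5.1(b), so the map is onto.

In general, $Z_q^{s,\theta}\subset Z_{q_0}^{s',0}$ with $q_0=\min\{q,2\}$ and $-2a<s'<s$. Solve in that space and apply Proposition 5.1(b) again. ∎

## 6. Variable coefficients

Evenness says that $\langle\xi\rangle^{-2a}p$ extends smoothly to the projective compactification $\mathbb{RP}^n$ of $\mathbb R^n$. Indeed, in the coordinates $1/\xi_i$ and $\xi_j/\xi_i$ ($j\ne i$), the classical expansion is a two-sided Taylor expansion in $1/\xi_i$. Expanding in Laplace eigenfunctions on $\mathbb{RP}^n$ gives
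$$p(x,D)=\sum_lc_l(x)P_l.\tag{6.1}$$
The $P_l$ have symbols in $\mathcal E$, each seminorm of which grows polynomially in $l$. The norms $\|c_l\|_{C_*^\sigma}$ decrease faster than any power of $l$.

**Proposition 6.1.** *Assume (1.3), $0\le\theta\le a+s$ and $(\Gamma_\theta)$. Then $P:X^{s,\theta}\to Z^{s,\theta}$ is Fredholm of index zero, and*
$$\|u\|_{X^{s,\theta}}\lesssim\|Pu\|_{Z^{s,\theta}}+\|u\|_{L^1}.$$
*If $s>-a$, every solution of (1.1) with $f\in Z^{s,\theta}$ lies in $X^{s,\theta}$.*

*Proof.* Write $X$ and $Z$ for the two spaces. Recall that $C_*^\sigma(\Omega)=Y_\infty^{\sigma,\sigma}$. By Proposition 5.1(a) and Lemma 2.4, the series (6.1) converges in the operator norm from $X$ to $Z$. On solutions it agrees with the usual definition of $p(x,D)$. The operator $G$ is compact.

*Commutators.* If $P'$ has a symbol in $\mathcal E$, then so does $[P',x_j]$, and its principal part vanishes. Hence $[P',\chi]:X\to Z$ is compact for polynomials $\chi$. By approximation and Lemma 2.4, it is compact for all smooth $\chi$. By (6.1), so is $[P,\chi]$.

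*Freezing.* Let $x_0\in\overline\Omega$. Take cutoffs $\chi,\tilde\chi$ supported near $x_0$, with $\tilde\chi\chi=\chi$ and $0\le\tilde\chi\le1$. Modulo compact operators,
$$p(x_0,D)\chi\equiv\chi P-\sum_l\tilde\chi\,(c_l-c_l(x_0))P_l\chi.$$
By Lemma 2.4, the sum applied to $u$ has norm at most $\eta\|\chi u\|_X$ plus a compact seminorm of $u$. Here $\eta\to0$ as the support of $\tilde\chi$ shrinks.

Apply Proposition 5.1(b) to $p(x_0,D)$, absorb $\eta\|\chi u\|_X$, and sum over a finite partition of unity. We find that $\|u\|_X$ is bounded by $C\|Pu\|_Z$ plus a compact seminorm. So $P$ has finite-dimensional kernel and closed range, which gives the stated estimate.

The same argument applies along the segment from $P$ to $(1-\Delta)^a$. The index of semi-Fredholm operators is locally constant, so Corollary 5.4 shows that $P$ is Fredholm of index zero.

*Regularity.* Let $u\in\dot H^t_{q_0}(\overline\Omega)$ be a solution. Decreasing $t$ and $q_0$, we may assume $q_0\le q$, $a\le t\le2a$ and $2a-\sigma<t<2a+s$. Put
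$$X_0=X_{q_0}^{t-2a,0},\qquad Z_0=Z_{q_0}^{t-2a,0}.$$
Then $u\in X_0$, $X\subset X_0$, and $Z$ is dense in $Z_0$.

Passing from $(X,Z)$ to $(X_0,Z_0)$ can only increase the dimension of the kernel. By density it can only decrease that of the cokernel. Both indices are zero, so the kernels agree and so do the annihilators of the ranges. Hence $f=Pu_1$ for some $u_1\in X$, and $u-u_1$ lies in the common kernel. ∎

## 7. Proofs of Theorems 1 and 2

**Lemma 7.1.** *Let $\partial\Omega\in C^{1+\lambda}\cap B_q^{1+\gamma}$ with $0<\lambda<1$ and $\gamma>0$. Let $F\in A^\theta(\Omega)\cap C^\lambda(\overline\Omega)$ with $\theta>1/q$. Then $F|_{\partial\Omega}\in B_q^{\min\{\theta-1/q,\ \gamma+\lambda\}}$.*

*Proof.* By Lemma 2.3, $SF$ lies in $C^\lambda(\overline\Omega)\cap\bigcap_tY^{t,\theta}$ and has the same boundary values as $F$. Replace $F$ by $SF$, take $\delta<\theta-1/q$, and put $Q_B=(\pi_BF)^B$. Lemma 2.2(c) with $i=0,1$ and integration along vertical segments show that
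$$\Big(\int_{|y'|<2}|F^B-Q_B|(y',\zeta_B(y'))\,dy'\Big)_B\in\ell_q^\theta.$$

Since $F\in C^\lambda$, we have $|\nabla Q_B|\lesssim r_B^\lambda$ on bounded sets. In $Q_B(y',\zeta_B(y'))$, replace $\zeta_B$ by its projection onto the polynomials of degree $<m$. The result is a polynomial in $y'$ of bounded degree. The $L^1$ error is $O(r_B^{\lambda-1}\operatorname{osc}\zeta(x_B',2r_B))$, which belongs to $\ell_q^{\gamma+\lambda+1/q}$. Apply (2.2). ∎

*Proof of Theorem 1.* Here $\theta=a+s$. By Lemma 2.3,
$$Z^{s,\theta}=A^s(\Omega),\qquad\rho^aK^{s+2a,\theta}=\dot A^{2a+s}(\overline\Omega).$$
Poincaré's inequality on each ball gives $V\subset Y^{s+2a,\theta}$, and Lemma 2.3(c) gives $SA^\theta(\Omega)\subset V$. Writing $v=(I-S)v+Sv$, we obtain $X^{s,\theta}=X$.

Choose $t$ slightly below $\min\{2a,2a+s\}$, and $q_0$ close to $1$. Then $Y^{s+2a,\theta}\subset Y_{q_0}^{t,t-a}=K_{q_0}^{t,t-a}$. So $X\subset\dot H^t_{q_0}(\overline\Omega)$, and every element of $X$ is a solution. Proposition 6.1 now gives (a).

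For (b), we have $v=u/\rho^a\in Y^{\theta,\theta}=A^\theta(\Omega)$. In case (H), $\theta<1+\tau$, so the usual trace theorem applies after flattening. Moreover $|\nabla\rho|^{\pm a}\in C_*^\tau(\partial\Omega)$ are multipliers of $B_q^{\theta-1/q}$.

In case (B), Lemma 7.1 applies to $v$ and to $\nabla\rho$. The space $B_q^{\theta-1/q}\cap L^\infty$ is closed under products and smooth compositions [RuS, Chapters 4 and 5]. So $|\nabla\rho|^{\pm a}$ are multipliers in this case too. This proves (b).

The first assertion of (c) follows from Lemma 2.3(a). Let $J<\theta-1/q<J+1$ with an integer $J\ge0$. We use the trace theorem on Lipschitz domains ([JW], [MM, Chapter 3]; for $q=\infty$, Whitney's extension theorem). It states that the $J$-jet maps $A^\theta(\Omega)$ onto the Besov space of Whitney jets, with kernel $\dot A^\theta(\overline\Omega)$ and a bounded right inverse $\operatorname{Ext}$.

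By Lemma 2.3, $S$ preserves jets. So $\rho^aS\operatorname{Ext}$ is a right inverse of the jet map on $X$. The kernel of that map is
$$\rho^a(Y^{s+2a,\theta}\cap K^{\theta,\theta})=\rho^aK^{s+2a,\theta}=\dot A^{2a+s}(\overline\Omega).$$
The first equality holds because $\|v^B\|_{A^\theta(U)}$ controls every local norm of $\pi_Bv$. For $J=0$, take $\mathcal Kg=\rho^aS\operatorname{Ext}(|\nabla\rho|^{-a}g)$. ∎

*Proof of Theorem 2.* (a) Put $\theta_+=\max\{\theta,0\}\le a+s$. Then $A^s(\Omega)\subset Z^{s,\theta_+}$, and $(\Gamma_{\theta_+})$ holds. Proposition 6.1 gives $v=u/\rho^a\in Y^{\theta+1,\theta_+}$. We have
$$(\rho^{1-a}\nabla u)^B=\rho_B\nabla v^B+av^B\nabla\rho_B.$$
Subtract the polynomial $\tilde\rho_B\nabla\pi+a\pi\nabla\tilde\rho_B$, where $\pi=(\pi_Bv)^B$. The remainder has $A^\theta(U)$ norm $\lesssim E_B+b_B(\mathcal H_0E)_B$, with $E$ as in Section 5. By (2.1), this sequence lies in $\ell_q^{\theta_+}$. Hence $\rho^{1-a}\nabla u\in Y^{\theta,\theta_+}\subset A^\theta(\Omega)$, with the stated bound.

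(b) Since $\theta-1<1/q$, we have $\nabla v\in Y^{2a+s-1,\theta-1}\subset K^{t,\theta-1}$. Multiplication by $\rho^{1-\theta+t}$ maps the last space onto $K^{t,t}=\dot A^t(\overline\Omega)$. For $t=0$ and $q<\infty$, use $K^{0,0}=L^q(\Omega)$. ∎

*The true distance.* Let $c=(d/\rho)^z$ with $z\in\mathbb R$.

Suppose $\tau<1$. At almost every $x$ near the boundary, $\nabla d(x)$ is the normal at the nearest boundary point. Expanding $\rho$ at that point gives $\nabla d-(d/\rho)\nabla\rho=O(d^\tau)$. So $|\nabla c|\lesssim d^{\tau-1}$, and $c\in Y_\infty^{1,\tau}$.

Suppose $\tau>1$. Then $d$ and $\rho$ are $C^{1+\tau}$ defining functions, so $c\in C^\tau(\overline\Omega)$. Differentiating $\rho c=d^z\rho^{1-z}$ shows that $\rho c\in C^{1+\tau}(\overline\Omega)$. Let $\pi$ be the Taylor polynomial of $c$ at $x_B$ of degree $\lfloor\tau\rfloor$. Then $\rho(c-\pi)$ is bounded in $C^{1+\tau}$ and is $O(r_B^{1+\tau})$ on $2B$. Rescaling gives $c\in Y_\infty^{1+\tau,\tau}$.

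Under the conditions stated in the introduction, Lemma 2.4 shows that $c$ is a multiplier of $A^\theta(\Omega)$. If $\tau>\max\{1,t\}$, it is also a multiplier of $Y^{1+t,\theta}$ and of $\dot A^t(\overline\Omega)$. The claims follow. ∎

## 8. Proof of Theorem 3

We may assume $\lambda<1$. Let $p=\omega|\xi|^{2a}$, so that $p(D)u\in C^\infty(\overline\Omega)$. Let $\rho$ satisfy (1.2). Proposition 5.1(b), with $q=\infty$ and $\theta=\lambda$, gives
$$v=u/\rho^a\in\bigcap_tY_\infty^{t,\lambda}.$$
Thus $v\in C^\lambda(\overline\Omega)$ and $|\nabla^jv|\lesssim d^{\lambda-j}$ for $j\ge1$. Hopf's lemma in $C^{1+\lambda}$ domains [FR, §2.6] states that $u\ge c\,d^a$. So $v$ is bounded below by a positive constant.

### Case 1

The function $u^{1/a}=\rho v^{1/a}$ again satisfies (1.2). We take it as $\rho$. Then $u=\rho^a$, and the hypothesis gives
$$\Psi:=|\nabla\rho|^2\big|_{\partial\Omega}=(u/d^a)^{2/a}\big|_{\partial\Omega}\in B_q^{\theta-1/q}.$$

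Use Section 4 with $M=2$, $m$ large and $\delta<\min\{\lambda,\theta-1/q\}$. Assign to each small ball one of finitely many charts, so that the centres stay in compact parts of the charts. For large $\Lambda$ and $r_B<\Lambda^{-2}$, put
$$o_B^\Lambda=\inf_{\deg\pi<m}\int_{|y'|<\Lambda}|\Psi(x_B'+r_By')-\pi(y')|\,dy'.$$
Put $o_B^\Lambda=0$ for the other balls. By (2.2), $o^\Lambda\in\ell_q^\theta$.

**Claim.** *For every $\eta>0$ there is $\Lambda$ such that $b_B\le\Lambda o_B^\Lambda+\eta\beta_B$ whenever $r_B<\Lambda^{-2}$.*

Suppose not, and take counterexamples $B_j$ with $\Lambda=j$, all in one chart. We write $j$ for the subscript $B_j$. Then
$$\beta_j\le b_j/\eta,\qquad o_j^{\,j}/b_j\to0,\qquad b_j\ge\eta r_j^m.$$
Put $g_j=h_j/b_j$ and $W_j=w_j/b_j$. Then $\|g_j\|_{C^2(\overline U)}=1$.

*The limit equation.* By Lemma 4.1(a), $W_j$ is bounded in $L^1(\langle y\rangle^{-N})$. Since $p(D)\rho^a$ is smooth on $\overline\Omega$, we have $\nabla^ip^{r_j}(D)\rho_j^a=O(r_j^{m+1})$ in $\Omega_j$ for $i\ge k$. Lemma 4.1(b) and $b_j\ge\eta r_j^m$ now give
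$$\nabla^kp^{r_j}(D)W_j\to0\quad\text{in }C^\infty_{\rm loc}(\mathbb H).$$

Apply Lemma 5.2 with $q=\infty$ and $s=3$. By (4.4), a subsequence of $g_j$ converges in $C^2_{\rm loc}(\mathbb H)$ to some $g$, and $W_j\to a(c\,d_{\mathbb H})^{a-1}g$ there. The integral bounds in Lemma 4.1(a) give convergence in $L^1_{\rm loc}(\mathbb R^n)$, with limit zero outside $\mathbb H$. Hence $d_{\mathbb H}^{a-1}g$ is an entire solution. By (4.2) and Fatou's lemma, $g$, $\nabla g$ and $\nabla^2g$ all satisfy (5.4).

*The limit boundary condition.* For fixed $\Lambda$ and small $\kappa$, (4.2) gives
$$\int_{|y'|<\Lambda}|\nabla g_j(y',\zeta_j(y'))-\nabla g_j(y',\zeta_j(y')+\kappa)|\,dy'\lesssim\kappa^\delta,$$
uniformly in $j$. The same bound holds for $g$. With the interior convergence, this shows that the boundary values of $\nabla g_j$ converge in $L^1_{\rm loc}(dy')$ to the trace of $\nabla g$.

On $\partial\Omega_j$ we have the identity
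$$b_j(\nabla\rho_j+\nabla\tilde\rho_j)\cdot\nabla g_j=\Psi(x_j'+r_jy')-|\nabla\tilde\rho_j|^2(y',\zeta_j(y')).$$
The gradient of $|\nabla\tilde\rho_j|^2$ is $O(r_j^\lambda)$ on bounded sets. Replace $\zeta_j$ by the polynomial of Lemma 4.1(c). It follows that, on each fixed ball, the right side is within $L^1$ distance
$$O(o_j^{\,j}+r_j^\lambda\beta_j)=o(b_j)$$
of a polynomial in $y'$ of fixed degree. Divide by $b_j$ and use $\nabla\rho_j+\nabla\tilde\rho_j\to2c\nu$. We conclude that the trace of $\partial_\nu g$ is a polynomial.

By Lemma 3.2(b), $g$ is a polynomial. As in Lemma 5.3, (5.4) and the moment conditions force $g=0$. This contradicts $\|g\|_{C^2(\overline U)}=1$ and proves the claim.

The claim gives $b\le F+\eta\mathcal Lb$ with $0\le F\in\ell_q^\theta$. By (4.1), we can choose $\eta$ so that $\eta\mathcal L$ has norm at most $\frac12$ on both $\ell_q^\theta$ and $\ell_\infty^\lambda$. Since $b\in\ell_\infty^\lambda$, the iteration used for Proposition 5.1(b) gives $b\in\ell_q^\theta$. Hence $\beta\in\ell_q^\theta$. Lemma 4.1(c) and (2.2) now show that $\partial\Omega\in B_q^{1+\theta-1/q}$.

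### Cases 2 and 3

Let $F$ be the function assumed to lie in $A^\theta(\Omega)$. For regularized $\rho$,
$$\rho^{1-a}\nabla u=\rho\nabla v+av\nabla\rho,\qquad\rho\nabla v\in\dot C_*^\lambda(\overline\Omega).$$
Also $d/\rho\in C^\lambda(\overline\Omega)$ by Section 7. So $F\in C^\lambda(\overline\Omega)$ in both cases. In case 3, $F|_{\partial\Omega}$ is a positive multiple of the normal, so $\nabla\zeta=-F'/F_n$ on the boundary.

Suppose $\partial\Omega\in B_q^{1+\gamma}$. This holds initially for $0<\gamma<\lambda$. Lemma 7.1 gives $F|_{\partial\Omega}\in B_q^{\gamma'}$ with $\gamma'=\min\{\theta-1/q,\gamma+\lambda\}$. Then $\partial\Omega\in B_q^{1+\gamma'}$: in case 2 this follows from case 1, and in case 3 from the formula for $\nabla\zeta$. After finitely many steps, $\gamma'=\theta-1/q$. ∎
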